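\documentclass[a4paper,11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{sub}[theorem]{}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}

\title{Socles of local cohomology over normal semigroup rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a normal affine semigroup ring $R$, we determine the monomial ideals $I$ and the
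degrees $i$ for which $H^i_I(R)$ has infinite-dimensional socle. This solves a problem
of Miller and Sturmfels. We show that the socle is finite-dimensional only if the torsion
of $H^i_I(R)$ at the maximal ideal is a direct sum of copies of the top local cohomology
module of $R$. We compute the dimension of the socle when it is finite and its order of
growth when it is not, and we locate the first infinite Bass number. Finiteness depends on
the characteristic and is not determined by the face lattice.
\end{abstract}

\section{Introduction}

Let $K$ be a field, $M$ a lattice of rank $d \geq 2$, and $C \subset M_\R$ a strictly
convex rational polyhedral cone of dimension $d$. We fix the following data.
\begin{itemize}
\item The normal semigroup ring $R = K[Q]$ of $Q = C \cap M$, with maximal monomial ideal
$\m$.
\item A monomial ideal $I \subseteq \m$ and an integer $i$.
\item A polytope $P$ which is a cross-section of $C$, and the complex $\Delta$ of those faces
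of $P$ whose torus orbits lie in the zero set of $I$.
\end{itemize}
We are interested in the socle $\soc H^i_I(R) = \Hom_R(R/\m, H^i_I(R))$. Over a polynomial
ring it is finite-dimensional, even for arbitrary ideals, by theorems of Huneke and Sharp
\cite{HS} and Lyubeznik \cite{Lyu}. Hartshorne \cite{Har} found that it can be
infinite-dimensional when $P$ is a square, and thereby disproved a conjecture of
Grothendieck. Yanagawa \cite{Yan} proved the finiteness of the Bass numbers of
$H^i_I(\omega_R)$, where $\omega_R$ is the canonical module, for simplicial $C$. Helm and
Miller \cite{HM1} showed that for every other $C$ there is some $I$ for which
$H^{d-1}_I(\omega_R)$ has infinite-dimensional socle. These results say for which rings the
phenomenon occurs, but not for which ideals and in which degrees. Miller and Sturmfels
\cite[Open Problem 13.18]{MS} ask for a characterization of the triples $(R, I, i)$ such that
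$H^i_I(R)$ has infinite-dimensional socle.

We give such a characterization. The hyperplanes spanned by the facets of $C$ cut $M_\R$ into
finitely many chambers. To each chamber we attach the union $B$ of those facets of $P$ whose
defining forms are positive on it, and a subspace of the relative homology group
$H_{d-1-i}(|\Delta|, |\Delta| \cap B; K)$, which consists of the classes that vanish at every
vertex of $P$ in the sense of Definition \ref{def}. Our results are as follows.
\begin{enumerate}
\item The socle of $H^i_I(R)$ is infinite-dimensional if and only if this subspace is nonzero
for some chamber other than the interior of $-C$. Otherwise
$H^0_\m(H^i_I(R)) \cong H^d_\m(R)^\lambda$, where $\lambda$ is given by the global and local
homology of $\Delta$ (Theorem \ref{main}). The same principle detects the first infinite Bass
number (Theorem \ref{bass}).
\item If the socle is nonzero, then its dimension in the degrees of norm at most $t$ grows
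like $t^e$. The exponent $e$ is the dimension of a certain cell of the hyperplane arrangement,
and it satisfies the sharp bound $e \leq d - 2$ (Theorem \ref{growth}).
\end{enumerate}

For $i = d - 1$ the criterion says that some connected component of $|\Delta|$ of positive
dimension misses a facet of $P$ (Corollary \ref{subtop}). In general, the arrangement cannot be
eliminated from the answer. In Section \ref{special} we exhibit two pairs $(P, \Delta)$ which
are combinatorially isomorphic, such that the socle is zero for one of them and
infinite-dimensional for the other. We also give an example where finiteness depends on the
characteristic of $K$.

The description of the graded components of $H^i_I(R)$ by chambers is well known. We refer to
\cite{Mus} for polynomial rings and to \cite{Yan}, \cite{HM2}, \cite[Chapter 13]{MS} for
semigroup rings, and we reprove the version we need in Proposition \ref{components}. A
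related finiteness statement, in terms of modules over differential operators, is due to
Hsiao \cite{Hsi}. The graded components of the socle are not constant on the chambers, and they
depend on the arithmetic of $Q$. Our proofs rest on the observation that the components of the
$\m$-torsion submodule are constant, and that only one chamber can support an Artinian module
of this kind.

\section{Preliminaries}

\begin{sub}
We write $\chi^q$ for the monomial of degree $q \in Q$. Let $P_1, \dots, P_n$ be the facets of
$P$, and let $l_1, \dots, l_n$ be the primitive linear forms on $M$ which are nonnegative on $C$
and vanish on the respective facets. For $m \in M_\R$ we set
\begin{equation*}
N(m) = \{j \in [n] \mid l_j(m) < 0\}, \qquad Z(m) = \{j \in [n] \mid l_j(m) = 0\},
\end{equation*}
where $[n] = \{1, \dots, n\}$. For a face $F$ of $P$ we set $Z(F) = \{j \mid F \subseteq P_j\}$.
The empty set counts as a face of dimension $-1$. We identify every vertex $v$ of $P$ with the
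primitive lattice vector on its ray. The radical of the ideal generated by the $\chi^v$ is $\m$.
\end{sub}

\begin{sub}\label{chambers}
Let $\cN = \{N(m) \mid m \in M_\R\}$. If $q$ is an interior point of $C$ and $\epsilon > 0$ is
small, then $N(m + \epsilon q) = N(m)$ and $Z(m + \epsilon q) = \emptyset$. Hence $\cN$ is in
bijection with the open chambers of the arrangement of the hyperplanes $l_j = 0$. In particular,
every $N \in \cN$ is of the form $N(m)$ with $m \in M$ and $Z(m) = \emptyset$. The interior of
$-C$ corresponds to $N = [n]$. For $q \in C$ we have
\begin{equation*}
N(-q) = [n] \setminus Z(q) \qquad \text{and} \qquad
N(m + sq) = N(m) \cap Z(q) \quad \text{for } s \gg 0.
\end{equation*}
So $\cN$ contains the sets $[n] \setminus \{j\}$, and it is stable under intersection with $Z(q)$.
\end{sub}

\begin{sub}\label{homology}
The complex $\Delta$ consists of the faces $F$ of $P$ such that the cone over $F$ contains the
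degree of no monomial in $I$. It contains the empty face, and we write $|\Delta|$ for the union of
its members. For $N \in \cN$, the faces $F \in \Delta$ with $Z(F) \not\subseteq N$ span a
subcomplex of the augmented cellular chain complex of $\Delta$ with coefficients in $K$. The
quotient has as a basis the faces $F \in \Delta$ with $Z(F) \subseteq N$, and we denote its
homology by $H_k(N)$. With $B_N = \bigcup_{j \notin N} P_j$, this means
\begin{equation*}
H_k(N) =
\begin{cases}
H_k(|\Delta|, |\Delta| \cap B_N; K) & \text{if } N \neq [n], \\
\widetilde{H}_k(|\Delta|; K) & \text{if } N = [n].
\end{cases}
\end{equation*}
For $N \supseteq N'$ there is a natural map $H_k(N) \rightarrow H_k(N')$. If $v$ is a vertex,
then $Z(F) \subseteq Z(v)$ holds if and only if $v \in F$. Thus $H_k(Z(v))$ is the local homology
group $H_k(|\Delta|, |\Delta| \setminus \{v\}; K)$.
\end{sub}

\begin{sub}\label{chambermodule}
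Let $V$ be a functor from the poset $(\cN, \supseteq)$ to finite-dimensional $K$-vector spaces.
As $N(m) \supseteq N(m + q)$ for $q \in Q$, we obtain an $M$-graded $R$-module
\begin{equation*}
[V] = \bigoplus_{m \in M} V(N(m)).
\end{equation*}
We call modules of this form {\em chamber modules}. The functor $V \mapsto [V]$ is exact. For
a face $F$ of $P$ we have the chamber module
\begin{equation*}
E_F = \bigoplus_{m \in M,\ Z(F) \subseteq N(m)} K \chi^m,
\end{equation*}
regarded as a quotient of $E_P = K[M]$.
\end{sub}

\begin{proposition}\label{components}
$H^i_I(R)$ is the chamber module associated to the functor $N \mapsto H_{d-1-i}(N)$.
\end{proposition}

\begin{proof}
For faces $G \subseteq F$ there is a natural surjection $E_F \rightarrow E_G$. Together with the
incidence numbers of $P$, these maps define a complex $E^\bullet$ with
$E^i = \bigoplus_{\dim F = d-1-i} E_F$. We claim that it is a resolution of $R$.

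Fix $m \in M$ and put $N = N(m)$. If $N = \emptyset$, that is, if $m \in Q$, then only $E_P$ is
nonzero in degree $m$. If $N = [n]$, then $E^\bullet_m$ is the augmented chain complex of $P$,
which is exact. In the remaining cases $E^\bullet_m$ is the chain complex of the pair $(P, B_N)$.
Choose $m'$ with $N(m') = N$ and $Z(m') = \emptyset$. The line $\R m'$ meets $C$ only in the
origin, so the image $C'$ of $C$ in $M_\R / \R m'$ is strictly convex. Every fiber of
$C \rightarrow C'$ contains exactly one point from which we cannot move in the direction $-m'$
without leaving $C$. These points form the cone over $B_N$. Hence $B_N$ is homeomorphic to a
cross-section of $C'$. In particular it is contractible, and $E^\bullet_m$ is exact. This proves
the claim.

If $F \notin \Delta$, then some monomial of $I$ has its degree in the cone over $F$. It acts
bijectively on $E_F$, so all local cohomology of $E_F$ with support in $I$ vanishes. If
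$F \in \Delta$, then for every $\chi^q \in I$ there is a $j \in Z(F)$ with $l_j(q) > 0$. So $E_F$
is an $I$-torsion module and has no higher local cohomology. It follows that $H^i_I(R)$ is the
$i$-th cohomology of the subcomplex $\bigoplus_{F \in \Delta} E_F$. In degree $m$ this is the
complex which defines $H_\bullet(N(m))$, and multiplication by monomials induces the natural maps.
\end{proof}

\begin{sub}\label{top}
For $I = \m$ the proof gives $H^d_\m(R) = E_\emptyset$. This module is the graded Matlis dual of
$\omega_R$, the ideal spanned by the monomials with degree in the interior of $C$. So the
dimension of its socle is the number of generators of $\omega_R$, i.e., the Cohen--Macaulay type
$r(R)$.
\end{sub}

\section{The socle}

\begin{lemma}\label{stable}
If $H = [V]$ is a chamber module, then so is $H^p_\m(H)$ for every $p$. The associated functor
sends $N$ to the $p$-th cohomology of the complex
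\begin{equation}\label{cech}
0 \longrightarrow V(N) \longrightarrow \bigoplus_v V\big(N \cap Z(v)\big) \longrightarrow
\bigoplus_{v < w} V\big(N \cap Z(v) \cap Z(w)\big) \longrightarrow \cdots,
\end{equation}
where the vertices of $P$ are ordered arbitrarily and $V(N)$ is placed in degree zero.
\end{lemma}

\begin{proof}
For $q \in Q$, the component of degree $m$ of $H[\chi^{-q}]$ is the colimit of the spaces
$H_{m + sq}$. By \ref{chambers} it equals $V(N(m) \cap Z(q))$. Therefore the \v{C}ech complex of
$H$ with respect to the monomials $\chi^v$ is the complex of chamber modules associated to
(\ref{cech}).
\end{proof}

\begin{lemma}\label{artinian}
Let $H = [V]$ be a chamber module which is $\m$-torsion. The following are equivalent.
\begin{enumerate}[(i)]
\item $H$ has finite-dimensional socle.
\item $V(N) = 0$ for all $N \neq [n]$.
\item $H \cong H^d_\m(R)^\lambda$ as graded modules, where $\lambda = \dim V([n])$.
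\item $H$ is Artinian.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume (i). The module $H$ is an essential extension of its socle. So it embeds into a finite
direct sum of shifts of $K[-Q]$, the graded injective hull of $K$. Consequently, every $l_j$ is
bounded from above on the set of degrees of $H$. Now let $N \in \cN$ and $j \notin N$. By
\ref{chambers} there is an $m \in M$ with $N(m) = N$ and $l_j(m) > 0$. We get
$V(N) = H_{sm} = 0$ for $s \gg 0$, which is (ii).

If (ii) holds, then $H = V([n]) \otimes_K E_\emptyset$, and (iii) follows from \ref{top}. The
implications (iii) $\Rightarrow$ (iv) $\Rightarrow$ (i) are clear.
\end{proof}

\begin{definition}\label{def}
For $N \in \cN$ we set
\begin{equation*}
T_k(N) = \ker\Big(H_k(N) \longrightarrow \bigoplus_v H_k\big(N \cap Z(v)\big)\Big),
\end{equation*}
where $v$ runs over the vertices of $P$. We say that the classes in $T_k(N)$ {\em vanish at every
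vertex}.
\end{definition}

In geometric terms, a class vanishes at $v$ if it becomes zero once we add to $B_N$ all facets
which do not contain $v$. We can now state the characterization.

\begin{theorem}\label{main}
Let $k = d - 1 - i$. The following are equivalent.
\begin{enumerate}[(i)]
\item The socle of $H^i_I(R)$ is infinite-dimensional.
\item The socle of $H^i_I(R)$ is nonzero in some degree outside the interior of $-C$.
\item There is an $N \in \cN$, $N \neq [n]$, such that $H_k(|\Delta|, |\Delta| \cap B_N; K)$
contains a nonzero class which vanishes at every vertex.
\end{enumerate}
If these conditions fail, then $H^0_\m(H^i_I(R)) \cong H^d_\m(R)^\lambda$ and
$\dim_K \soc H^i_I(R) = \lambda \cdot r(R)$, where
\begin{equation*}
\lambda = \dim_K \ker\Big(\widetilde{H}_k(|\Delta|; K) \longrightarrow
\bigoplus_v H_k(|\Delta|, |\Delta| \setminus \{v\}; K)\Big).
\end{equation*}
\end{theorem}

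\begin{proof}
By Proposition \ref{components} and Lemma \ref{stable}, we have $H^0_\m(H^i_I(R)) = [T_k]$. This
module is $\m$-torsion and has the same socle as $H^i_I(R)$. Lemma \ref{artinian} shows that (i)
and (iii) are equivalent. Together with \ref{homology} and \ref{top}, it also gives the last
assertion.

A nonzero socle element of degree $m$ is a nonzero element of $T_k(N(m))$, so (ii) implies (iii).
Conversely, let $0 \neq \xi \in T_k(N(m))$ with $N(m) \neq [n]$. Some monomial multiple
$\chi^q \xi$ is a nonzero socle element, and $N(m + q) \subseteq N(m) \neq [n]$. So (iii) implies
(ii).
\end{proof}

Condition (iii) involves finitely many finite chain complexes. It depends only on $K$, $\Delta$,
and the oriented matroid of $l_1, \dots, l_n$. In particular, it does not change if we replace
$M$ by a commensurable lattice.

\begin{corollary}\label{consequences}
Let $k = d - 1 - i$.
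\begin{enumerate}[(i)]
\item $H^i_I(R)$ is Artinian if and only if $H_k(|\Delta|, |\Delta| \cap B_N; K) = 0$ for all
$N \in \cN \setminus \{[n]\}$. In this case
$H^i_I(R) \cong \widetilde{H}_k(|\Delta|; K) \otimes_K H^d_\m(R)$.
\item If $\widetilde{H}_k(|\Delta|; K) = 0$, then the socle of $H^i_I(R)$ is either zero or
infinite-dimensional. This applies to every monomial prime ideal $I \neq \m$.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) An Artinian graded module is $\m$-torsion, so the condition is necessary by Lemma
\ref{artinian}. If it holds, then $H^i_I(R) = H_k([n]) \otimes_K E_\emptyset$.

(ii) Here $\lambda = 0$. For a monomial prime $I \neq \m$, the space $|\Delta|$ is a nonempty face
of $P$.
\end{proof}

The dimension of the socle is the first of the Bass numbers
$\mu^p(H) = \dim_K \Ext^p_R(R/\m, H)$. The higher ones can be treated in the same way.

\begin{theorem}\label{bass}
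Let $H = H^i_I(R)$ and $s \geq 0$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\mu^p(H)$ is finite for all $p \leq s$.
\item For $V = H_{d-1-i}$ and every $N \in \cN \setminus \{[n]\}$, the complex (\ref{cech}) is
exact in all degrees $p \leq s$.
\item $H^p_\m(H)$ is a finite direct sum of copies of $H^d_\m(R)$ for all $p \leq s$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemmas \ref{stable} and \ref{artinian}, both (ii) and (iii) say that $H^p_\m(H)$ is Artinian
for $p \leq s$. That this is equivalent to (i) is a standard fact, whose proof we recall. Let
$J^\bullet$ be the $\m$-torsion part of a minimal injective resolution of $H$. Then $J^p$ is a
direct sum of $\mu^p(H)$ copies of the injective hull of $R/\m$, the differential vanishes on
$\soc J^p$, and the cohomology of $J^\bullet$ is $H^\bullet_\m(H)$. If $\mu^p(H)$ is finite, then
$J^p$ is Artinian, and so is $H^p_\m(H)$. Conversely, if $J^{p-1}$ and $H^p_\m(H)$ are Artinian,
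then so is the module of cycles in $J^p$. It contains $\soc J^p$, hence $\mu^p(H)$ is finite. We
conclude by induction on $p$.
\end{proof}

\begin{remark}\label{canonical}
The same arguments apply to $\omega_R$ if we replace $N(m)$ by $N(m) \cup Z(m)$ in the definition
of chamber modules. This set equals $N(m - \epsilon q)$ for $q$ in the interior of $C$ and small
$\epsilon > 0$, so $\cN$ does not change. The complex $E^\bullet$ then resolves $\omega_R$, and
$E_\emptyset$ becomes $K[-Q]$. Thus $H^i_I(\omega_R)$ has finite-dimensional socle if and only if
$H^i_I(R)$ does, and in this case the dimension of its socle is $\lambda$.
\end{remark}

\section{Growth}

We now measure the size of an infinite socle. Fix a norm on $M_\R$, and for a chamber module
$H = [V]$ set
\begin{equation*}
\sigma_H(t) = \sum_{\|m\| \leq t} \dim_K (\soc H)_m.
\end{equation*}

\begin{sub}\label{cells}
A {\em cell} of the arrangement is a maximal subset $X$ of $M_\R$ on which the signs of all $l_j$
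are constant. It is a relatively open rational cone, and the sets $N(X)$ and $Z(X)$ are well
defined. We call $N \in \cN$ {\em adjacent} to $X$ if
$N(X) \subseteq N \subseteq N(X) \cup Z(X)$. In this case we put
\begin{equation*}
N_{X, v} = N(X) \cup \big(N \cap Z(v)\big)
\end{equation*}
for every vertex $v$. Let $N = N(m)$, and choose $s > 0$ with $N(m + sv) = N \cap Z(v)$ for all
$v$. If $x \in X$ and if $|l_j(x)|$ is sufficiently large for all $j \notin Z(X)$, then
\begin{equation}\label{deep}
N(m + x) = N \qquad \text{and} \qquad N(m + x + sv) = N_{X, v}.
\end{equation}
In particular, $N_{X, v} \in \cN$, and we can define
\begin{equation*}
T(X, N) = \ker\Big(V(N) \longrightarrow \bigoplus_v V(N_{X, v})\Big).
\end{equation*}
For $X = \{0\}$ and $V = H_k$ this is the space $T_k(N)$.
\end{sub}

\begin{theorem}\label{growth}
Let $H = [V]$ be a chamber module with nonzero socle, for instance $H = H^i_I(R)$ and
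$V = H_{d-1-i}$. Let $e$ be the largest dimension of a cell $X$ such that $T(X, N) \neq 0$ for
some $N$ adjacent to $X$. Then there are constants $c_1, c_2 > 0$ such that
\begin{equation*}
c_1 t^e \leq \sigma_H(t) \leq c_2 t^e \qquad \text{for } t \gg 0.
\end{equation*}
Moreover, $e \leq d - 2$.
\end{theorem}

\begin{proof}
As the socle is nonzero, $T(\{0\}, N) \neq 0$ for some $N$. So $e$ is defined.

We start with the lower bound. Let $\dim X = e$ and $0 \neq \xi \in T(X, N)$, and choose $m \in M$
and an integer $s$ as in \ref{cells}. The set $D$ of all $q \in Q$ such that $\chi^q$ is not in the
ideal generated by the $\chi^{sv}$ is finite. For every $x \in X \cap M$ which satisfies
(\ref{deep}), we can regard $\xi$ as an element of $H_{m + x}$, and it is annihilated by all
$\chi^{sv}$. It generates a nonzero submodule with degrees in $m + x + D$, and this submodule
contains a nonzero homogeneous socle element. The admissible $x$ include all lattice points of a
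translate $x_0 + X$ with $x_0 \in X \cap M$, so the number of those with norm at most $t$ is of
order $t^e$. Every degree lies in at most $|D|$ of the sets $m + x + D$. This gives the lower
bound.

For the upper bound, let $q_1, \dots, q_r$ be nonzero generators of $Q$, and let $c$ be the
maximum of the numbers $l_j(q_a)$. The space
\begin{equation*}
(\soc H)_m = \ker\Big(V(N(m)) \longrightarrow \bigoplus_{a = 1}^r V(N(m + q_a))\Big)
\end{equation*}
depends only on the {\em type} of $m$. By this we mean the information, for every $j$, whether
$l_j(m) \geq 0$, or $l_j(m) \leq -c - 1$, or else which value in $\{-c, \dots, -1\}$ it takes.
There are finitely many types, and the elements of a given type are the lattice points of a
rational polyhedron. Consider a type for which the socle is nonzero, and let $e'$ be the dimension
of the recession cone of its polyhedron. The polyhedron lies within bounded distance of this cone,
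so it contains $O(t^{e'})$ lattice points of norm at most $t$. It suffices to show $e' \leq e$.

The recession cone is covered by finitely many cells. So it contains a lattice point $x$ of some
cell $X$ with $\dim X \geq e'$. Let $m$ be of the given type, $N = N(m)$, and
$0 \neq \xi \in (\soc H)_m$. For all integers $b \geq 0$, the point $m + bx$ has the same type as
$m$. Hence $N$ is adjacent to $X$, and $\xi$ is a socle element in each of the degrees $m + bx$.
Applying (\ref{deep}) to $bx$ for $b \gg 0$, we find $\xi \in T(X, N)$. Thus
$e' \leq \dim X \leq e$.

Finally, if $\dim X \geq d - 1$, then $Z(X)$ has at most one element. So there is a vertex $v$
with $Z(X) \subseteq Z(v)$. For this vertex $N_{X, v} = N$, and therefore $T(X, N) = 0$.
\end{proof}

The bound $e \leq d - 2$ is attained for every $d \geq 3$.

\begin{example}\label{cube}
Let $P$ be the unit cube of dimension $d - 1$. In coordinates $(x_1, \dots, x_{d-1}, w)$, the
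facet forms are $l_j = x_j$ and $l_{j'} = w - x_j$ for $1 \leq j \leq d - 1$. Let $|\Delta|$ be the
edge $P_2 \cap \dots \cap P_{d-1}$, and let $i = d - 1$. The cell
\begin{equation*}
X = \{w = x_1 = 0,\ x_2 < 0, \dots, x_{d-1} < 0\}
\end{equation*}
has dimension $d - 2$, and $Z(X) = \{1, 1'\}$. The set $N = \{1, 1', 2, \dots, d - 1\}$ equals
$N(m)$ for $m = (-1, -3, \dots, -3, -2)$ and is adjacent to $X$. As $B_N$ is disjoint from the
edge, $H_0(N) = K$. No vertex lies on both $P_1$ and $P_{1'}$. So $B_{N_{X, v}}$ meets the edge,
and $H_0(N_{X, v}) = 0$, for every $v$. Hence $e = d - 2$. For $d = 3$ this is Hartshorne's
example.
\end{example}

\section{Special cases}\label{special}

In degree $d - 1$, the criterion depends only on the face lattice.

\begin{corollary}\label{subtop}
The socle of $H^{d-1}_I(R)$ is infinite-dimensional if and only if $|\Delta|$ has a connected
component of positive dimension which is disjoint from some facet of $P$.
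\end{corollary}

\begin{proof}
For $N \neq [n]$, the components of $|\Delta|$ which are disjoint from $B_N$ form a basis of
$H_0(N)$. The facets which do not contain a vertex $v$ cover all the other vertices. So a
component of positive dimension vanishes at every vertex. A component which consists of a single
vertex $v \notin B_N$ survives at $v$ and nowhere else. Hence $T_0(N)$ is spanned by the
components of positive dimension which are disjoint from $B_N$. Every $B_N$ with $N \neq [n]$
contains a facet, and by \ref{chambers} every single facet occurs as some $B_N$. Now apply Theorem
\ref{main}.
\end{proof}

\begin{remark}
We recover the known dichotomy between simplicial and nonsimplicial cones. If $P$ is a simplex and
$j \notin N$, then the vertex $v$ opposite to $P_j$ satisfies $N \cap Z(v) = N$. So $T_k(N) = 0$,
and all socles are finite-dimensional. If $P$ is not a simplex, then some facet misses at least
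two vertices. The vertices outside a facet span a connected subgraph of the graph of $P$, so this
facet misses an edge. The prime ideal of that edge satisfies the condition of Corollary
\ref{subtop}. In view of Remark \ref{canonical}, this gives the theorem of Helm and Miller
\cite{HM1} quoted in the introduction.
\end{remark}

The next example shows that in other degrees the face lattice does not suffice.

\begin{example}\label{noncombinatorial}
For $a \in \{0, 1\}$, let $C_a \subset \R^4$ be the cone with facet forms
\begin{gather*}
l_1 = w + az - x, \qquad l_2 = w - y, \qquad l_3 = w + az + x, \\
l_4 = w + y, \qquad l_5 = z, \qquad l_6 = w - z.
\end{gather*}
In both cases the cross-section $w = 1$ is a combinatorial cube, whose pairs of opposite facets are
$\{1, 3\}$, $\{2, 4\}$, $\{5, 6\}$. Let $I$ be the prime ideal of the facet $P_5$, and let $i = 2$,
so that $k = 1$. We have $H_1(N) = 0$ if $5 \notin N$ or $N = [6]$. Otherwise $P_5 \cap B_N$ is a
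union of edges of the square $P_5$, and $H_1(N) \neq 0$ exactly if this union is disconnected.
Hence $H_1(N) \neq 0$ if and only if $5 \in N$ and $N \cap \{1, 2, 3, 4\}$ is $\{1, 3\}$ or
$\{2, 4\}$.

For $a = 0$ this is excluded by the relation $l_1 + l_3 = l_2 + l_4$, so $H^2_I(R) = 0$. For
$a = 1$, the point $(x, y, z, w) = (0, 0, -1, 0)$ gives $N = \{1, 3, 5\}$. No vertex lies on both
$P_1$ and $P_3$, so $H_1(N \cap Z(v)) = 0$ for all $v$, and $T_1(N) = K$. Therefore the socle of
$H^2_I(R)$ is infinite-dimensional.
\end{example}

We close with a family in which the criterion reduces to the topology of an arbitrary simplicial
complex.

\begin{proposition}\label{segre}
Let $P = \Sigma \times [0, 1]$ for a simplex $\Sigma$ of positive dimension, and assume that
$|\Delta| \subseteq \Sigma \times \{1\}$. Then the socle of $H^i_I(R)$ is infinite-dimensional if
and only if the map
\begin{equation*}
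H_{d-1-i}(|\Delta|; K) \longrightarrow
\bigoplus_v H_{d-1-i}(|\Delta|, |\Delta| \setminus \{v\}; K)
\end{equation*}
is not injective.
\end{proposition}

\begin{proof}
We call $\Sigma \times \{1\}$ the top, $\Sigma \times \{0\}$ the bottom, and the other facets the
sides. We regard $N \in \cN \setminus \{[n]\}$ as a set of facets. If the top is not in $N$, then
$H_k(N) = 0$. If some side is not in $N$, let $v$ be the vertex of the top which does not lie on
this side. Passing from $N$ to $N \cap Z(v)$ adds at most the bottom to $B_N$. This does not change
$|\Delta| \cap B_N$, and so $T_k(N) = 0$. The only remaining case is that $B_N$ is the bottom, and
it occurs by \ref{chambers}. Then $H_k(N) = H_k(|\Delta|; K)$. For $v$ in the top we have
$N \cap Z(v) = Z(v)$, and for $v$ in the bottom we have $H_k(N \cap Z(v)) = 0$. So $T_{d-1-i}(N)$ is
the kernel of the displayed map, and Theorem \ref{main} applies.
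\end{proof}

\begin{example}
Let $R$ be the coordinate ring of the variety of $2 \times 6$ matrices of rank at most one. Then
$d = 7$, and $P$ is the product of a $5$-simplex and a segment. Let $\Delta$ be the six-vertex
triangulation of the real projective plane, placed in the top facet, and let $i = 5$. The first
local homology groups of a surface vanish, and $H_1(|\Delta|; K) \neq 0$ exactly in characteristic
$2$. So the socle of $H^5_I(R)$ is infinite-dimensional if $\operatorname{char} K = 2$. In all
other characteristics it is zero, by Proposition \ref{segre} and Corollary \ref{consequences}.
\end{example}

\end{document}
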